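\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prf}{\vspace{.05in}\noindent {\sc Proof} \hspace{.05in}}
\newcommand{\ethrm}{\hspace*{\fill}$\square$\vspace{.1in}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\bn}{{\mathcal N}}
\newcommand{\be}{{\mathcal E}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\bc}{{\mathcal C}}
\newcommand{\cpl}{\mathop{\rm cpl}\nolimits}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE On nef cones of toric Calabi--Yau hypersurfaces}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

{\small
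\begin{center} {\sc abstract} \end{center}
{\leftskip=30pt \rightskip=30pt
The quintic quotient with which Szendr\H oi disproved a conjecture of Cox and
Katz is shown to have a nef cone with exactly $125$ facets, all given
explicitly. A combinatorial criterion decides, in every dimension at least
three, for which hypersurfaces the conjecture holds. For threefolds, a
replacement is formulated, and proved for all classes that are effective on
the ambient space.\par}}

\section*{Introduction}

Let $Z$ be a Calabi--Yau hypersurface in a toric variety $\X$, as constructed
by Batyrev~\cite{batyrev}. Which divisor classes of $\X$ are nef on $Z$? Cox and
Katz \cite[Conjecture 6.2.8]{ck} proposed that the cone $\bn(Z)$ of these
classes is the union $\bn_0$ of the nef cones of the toric varieties reached
from $\X$ by flops away from $Z$. For $\X$ smooth and Fano of dimension at
least four, this holds by a theorem of Koll\'ar~\cite{kollar}.

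Szendr\H oi~\cite{sz} showed that $\bn_0\neq\bn(Z_G)$ for the resolution $Z_G$
of a quotient of the quintic by $G\cong(\Z/5)^2$, a threefold of Picard number
$21$. He left two problems open: to compute $\bn(Z_G)$, and to find a substitute
for the conjecture. Further counterexamples to the conjecture and its variants
came from Hassett--Lin--Wang~\cite{hlw}, Szendr\H oi and Buckley; they are
discussed in~\cite[Section 4.2]{gm}. In that paper Gibney and Maclagan
enclose nef cones between polyhedral bounds, the smallest of which is $\bn_0$.
For the mirror quintic, a relative of $Z_G$, generators of the cone of curves
have been conjectured by Katz and Morrison~\cite{km}.

The first result solves the first problem.

\begin{theorem}\label{thmA}
The nef cone of $Z_G$ is rational polyhedral with exactly $125$ facets, given
by the inequalities (\ref{strata}) and (\ref{inner}) below. It is not a union
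of Gelfand--Kapranov--Zelevinsky cones.
\end{theorem}

Only $30$ facets come from toric strata. The other $95$ come from rational
curves of anticanonical degrees $1,2,3,4,5,6$ and $9$ in $\X$.

Szendr\H oi observed \cite[Remark 3.3]{sz} that any counterexample must involve
a toric contraction with one-dimensional fibres. The second result turns this
into a characterization. A {\it thin wall}, defined in Section~\ref{walls}, is
an extremal relation $p+ap'=q$ for which two associated faces of the Newton
polytope are parallel segments, or one of them is a point.

\begin{theorem}\label{thmB}
For a general Batyrev hypersurface of dimension at least three, the conjecture
of Cox and Katz holds if and only if none of the fans used to define $\bn_0$
has a thin wall.
\end{theorem}

For the second problem, Section~\ref{general} defines a cone $\bn_1$ inside the
effective cone $\be$ of $\X$, using only toric intersection numbers.

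\begin{theorem}\label{thmC}
For every Batyrev threefold, $\bn(Z)\cap\be=\bn_1$, and this cone is rational
polyhedral.
\end{theorem}

I conjecture that $\bn(Z)=\bn_1$, in other words that $\bn(Z)\subset\be$. This
is proved here for $Z_G$ and in the absence of thin walls, but not in general.

\vspace{0.1in}

\noindent
{\bf Notation and conventions} \ The ground field is $\C$. For toric geometry,
including Gelfand--Kapranov--Zelevinsky (GKZ) cones and extremal contractions,
see \cite[Chapters 14 and 15]{cls}. A {\it circuit} is a minimal linearly
dependent set of vectors; it is {\it positive} if its relation has positive
coefficients. A {\it facet} is a face of codimension one.

\section{Some toric hypersurfaces}

Let $\Delta\subset M_\R$ be a reflexive polytope of dimension $d\geq4$, with
dual $\Delta^*\subset N_\R$. For $J\subset\partial\Delta^*$ put
\[\Delta_J=\{m\in\Delta : \langle m,v\rangle=-1 \mbox{ for all } v\in J\}.\]
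Let $\Xi$ be the set of lattice points $v\in\partial\Delta^*$ with
$\dim\Delta_v\geq1$. Choose a projective simplicial fan $\Sigma$ with ray
generators $\Xi$, refining the fan over the faces of $\Delta^*$, and let $\X$ be
its toric variety. The invariant divisors $D_v$ generate the effective cone
$\be$ in $W={\rm Pic}_\R(\X)$. Their sum $H=-K_\X$ is globally generated, with
polytope $\Delta$.

A {\it Batyrev hypersurface} is a member $Z\in|H|$ transverse to all torus
orbits. The cone $\bn(Z)\subset W$ consists of the classes whose restriction to
$Z$ is nef. The class of a curve $C$ is recorded by the linear relation
$\sum (D_v\cdot C)\,v=0$.

Except in Section~\ref{walls}, $d=4$. Then $Z$ is a smooth Calabi--Yau
threefold in the smooth locus of $\X$~\cite{batyrev}. The surfaces
$Z_v=Z\cap D_v$ form a simple normal crossing divisor, and
$K_{Z_v}=D_v|_{Z_v}$. The components of the intersections $Z_v\cap Z_w$ will be
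called {\it strata}. Components of the same intersection are torus translates
of one another, so they have the same degree on any class in $W$.

\begin{lemma}\label{reduce}
A class $L\in\be$ which is non-negative on all strata, and nef on $Z_v$ for
every vertex $v$ of $\Delta^*$, lies in $\bn(Z)$.
\end{lemma}
\prf As $L\in\be$, a curve of negative degree must lie in some $Z_v$. If $v$ is
interior to a two-dimensional face, the components of $Z_v$ are toric surfaces
whose invariant curves are strata. If $v$ is interior to an edge, $Z_v$ is a
$\C^*$-surface over a curve. Its invariant curves are strata or whole fibres,
and some fibre is a union of strata. In both cases, degenerating under the
group action shows that every curve is numerically a non-negative combination
of strata.
\ethrm

\begin{lemma}\label{rr}
Let $v$ be a vertex and $\Gamma$ an integral divisor on $S=Z_v$. If
$\Gamma\cdot(\Gamma-K_S)\geq0$, and $A\cdot(\Gamma-K_S)>0$ for some nef $A$, then
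$|\Gamma|\neq\emptyset$.
\end{lemma}
\prf The surface $S$ is a nef and big divisor in the toric threefold $D_v$. By
Kawamata--Viehweg vanishing it is connected with $h^1({\mathcal O}_S)=0$. So
Riemann--Roch gives $\chi(\Gamma)\geq1$, while $h^0(K_S-\Gamma)=0$ by the second
hypothesis.
\ethrm

Now take the example of~\cite{sz}. The group $G\cong(\Z/5)^2$ acts diagonally on
$\P^4$ with weights $(0,1,2,3,4)$ and $(0,1,3,1,0)$. The threefold $Z_G$ is the
toric crepant resolution of
\[\textstyle\left\{\sum z_i^5=5\lambda\prod z_i\right\}/G,\qquad \lambda^5\neq1.\]
Restriction identifies $W$ with ${\rm Pic}_\R(Z_G)$, and the quotient meets each
singular curve of $\P^4/G$ in one point \cite[Proposition 2.2]{sz}.

It is convenient to write $N_\R=\R^5/\R(1,\ldots,1)$, with basis vectors $e_i$
indexed by $\Z/5$. The lattice points of $\Delta^*$ are then the non-negative
integer vectors with $\sum a_i=5$ and $\sum ia_i\equiv0 \bmod 5$. Apart from the
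origin, these are the five vertices $V_i=5e_i$ and the twenty points
\[S_{i,j}=3e_i+e_{i-j}+e_{i+j},\qquad T_{i,j}=e_i+2e_{i-j}+2e_{i+j},\]
where $j\neq0$ matters only up to sign. In the triangle $V_{i-j}V_iV_{i+j}$, the
fan joins every pair of lattice points except $V_i$ and $T_{i,j}$.

Every class in $W$ can be written uniquely as
\[L=hH-\sum x(v)D_v,\]
the sum running over the twenty points $S_{i,j}$, $T_{i,j}$.

\section{Some curves}

The strata of $Z_G$ give three families of ten relations:
\begin{gather*}
V_{i-j}+V_{i+j}+S_{i,j}=3T_{i,j},\qquad V_i+T_{i,j}=2S_{i,j},\\
T_{i,j}+S_{i+j,2j}+S_{i-j,2j}=V_{i-j}+V_{i+j}.
\end{gather*}
These belong to a line in $Z_{T_{i,j}}\cong\P^2$, a fibre of
$Z_{S_{i,j}}\cong{\mathbb F}_3$, and the curve $Z_{V_{i-j}}\cap Z_{V_{i+j}}$. Thus a
nef class satisfies
\begin{equation}\label{strata}
\begin{aligned}
\ell_{i,j}&=3x(T_{i,j})-x(S_{i,j})\geq0,\\
f_{i,j}&=2x(S_{i,j})-x(T_{i,j})\geq0,\\
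g_{i,j}&=h-x(T_{i,j})-x(S_{i+j,2j})-x(S_{i-j,2j})\geq0.
\end{aligned}
\end{equation}
The form $g_{i,j}$ has one $x$-term from each triangle on the edge
$V_{i-j}V_{i+j}$. The only strata in other classes are the curves
$Z_{V_i}\cap Z_{S_{i,j}}$, of degree $\ell_{i,j}+3f_{i,j}=5x(S_{i,j})$.

Fix a vertex $V=V_i$ and let $S=Z_V$. For $a\in\Z/4$ and $j=2^a$, put
\[l_a=V_{i+j},\qquad r_a=S_{i,j},\qquad s_a=S_{i+j,j},\qquad t_a=T_{i+j,j}.\]
Note that $r_a=r_{a+2}$. These are the fourteen neighbours $w$ of $V$, and each
gives an irreducible curve $B_w=S\cap D_w$. Drop the $i$-th coordinate and write
$\epsilon_a=e_{i+2^a}$. The neighbours become the vectors
\[l_a=5\epsilon_a,\quad r_a=\epsilon_a+\epsilon_{a+2},\quad
s_a=3\epsilon_a+\epsilon_{a+1},\quad t_a=\epsilon_a+2\epsilon_{a+1}\]
of $\R^4$, whose coordinates I denote by $w_a$. The dual graph $\Lambda$ of the
curves $B_w$ is a subdivided complete graph on $l_0,\ldots,l_3$, made of the six
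{\it chains}
\[(l_a,\ s_a,\ t_a,\ l_{a+1}),\qquad (l_a,\ r_a,\ l_{a+2}).\]

The relations above give $B_{r_a}^2=-5$, $B_{s_a}^2=-2$ and $B_{t_a}^2=-3$. They
also show that $H$ has degree $0$ on these curves and degree $1$ on $B_{l_a}$.
For each $a$,
\begin{equation}\label{hyper}
H|_S\sim_\Q\sum_w w_aB_w,\qquad\mbox{so that}\qquad (H|_S)^2=5.
\end{equation}

Consider the following relations $\sum c_ww=V$ in $N$, together with their
images under the rotation $a\mapsto a+1$.
\[
\begin{array}{c|l|c}
n & \sum c_ww & \mbox{number of images}\\ \hline
1 & r_0+r_1 & 1\\
2 & r_0+t_0+t_2 & 2\\
3 & 2r_1+s_0+s_2 & 2\\
4 & s_0+t_0+t_1+2t_2 & 4\\
5 & s_0+2t_0+s_2+2t_2 & 2\\
6 & 2s_0+s_1+t_1+3t_2 & 4\\
9 & 3s_0+2s_1+s_2+4t_2 & 4
\end{array}
\]
Call these nineteen relations {\it special}. In each, $\sum c_w=n+1$, and
$\sum c_ww=(n,n,n,n)$ in $\R^4$; the Appendix has the arithmetic. The five
vertices together give $95$ inequalities
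\begin{equation}\label{inner}
nh-\sum_w c_w\,x(w)\geq0.
\end{equation}

\begin{proposition}\label{exist}
For every special relation $c$, there is an effective divisor $\Gamma$ on $S$
with $\Gamma\cdot B_w=5c_w$ for all $w$. Its class lies in the span of the $B_w$,
and $\Gamma^2<0<H\cdot\Gamma$. In particular, nef classes satisfy (\ref{inner}).
\end{proposition}
\prf Let $\alpha_a,\beta_a,\gamma_a$ be the coefficients of $s_a,t_a,r_a$ in $c$.
Put
\[\Gamma=nH|_S-\sum_{a\in\Z/4}\big((3\alpha_a+\beta_a)B_{s_a}
+(\alpha_a+2\beta_a)B_{t_a}\big)-\gamma_0B_{r_0}-\gamma_1B_{r_1}.\]
Its degrees on $B_{s_a},B_{t_a},B_{r_a}$ are $5\alpha_a,5\beta_a,5\gamma_a$, and
its degree on $B_{l_a}$ is $n-\sum c_ww_a=0$. Also $H\cdot\Gamma=5n$. From
$K_S=H|_S-\sum B_w$ one gets $K_S\cdot H=1$ and $K_S\cdot\Gamma=-5$. Finally
$\Gamma^2=5(n^2-Q(c))$, where
\[Q(c)=\gamma_0^2+\gamma_1^2+\sum_a(3\alpha_a^2+2\alpha_a\beta_a+2\beta_a^2).\]

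If $n\neq5$, then $Q(c)=n^2+1$ by the Appendix. So $\Gamma^2=K_S\cdot\Gamma$, and
Lemma~\ref{rr} applies with $A=H|_S$. If $n=5$, then $Q(c)=30$ and $\Gamma/5$ is
integral. It has square $-1$, canonical degree $-1$ and $H$-degree $5$, so the
lemma applies to $\Gamma/5$.
\ethrm

The special relations are singled out by a connectedness property.

\begin{lemma}\label{circuits}
The positive circuits $I$ among the fourteen vectors in $\R^4/\R(1,1,1,1)$ for
which $\Lambda\setminus I$ is connected are exactly the supports of the special
relations.
\end{lemma}
\prf Let $I$ be such a circuit, with $\sum_{w\in I}c_ww=(1,1,1,1)$ and $c_w>0$.
Then $|I|\leq4$. The vectors of one chain, ends included, lie in a pointed
plane cone, so $I$ contains at most two of them. Call a chain {\it cut} if $I$
meets its interior.

First I show that $I$ contains no $l_a$. If it contained two, the interior of
the chain between them would be separated from the rest of
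$\Lambda\setminus I$. Suppose that it contains exactly one, $l_a$. A further
point of $I$ on a chain from $l_a$ must be adjacent to $l_a$, since otherwise the
adjacent point is isolated. At most one of the other three chains is cut, so
some $l_b$ lies on two uncut chains not containing $l_a$. The $b$-th coordinate
is therefore supplied entirely by the neighbour $w$ of $l_a$ on the chain to
$l_b$. This point has $w_b=1$ and $w_a\geq1$. Hence $c_w=1$, and the $a$-th
coordinate of the sum exceeds $1$, a contradiction.

So the cut chains cover the four points $l_a$, and the uncut chains connect
them. This means that the cut chains form either a disjoint pair or a path of
length three. A disjoint pair gives $n=1$ or $n=5$. The two end chains of a path
cannot be those through $r_0$ and $r_1$, because $\{r_0,r_1\}$ is already a
circuit. After a rotation, they join $l_0$ to $l_1$ and $l_2$ to $l_3$, and the
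middle chain joins $l_0,l_2$ or $l_1,l_3$ or $l_1,l_2$.

An end chain contributes $1$ to the coordinate at its outer end, and less than
$1$ at its inner end. So in the three cases $I$ contains $\{t_0,t_2\}$,
$\{s_0,s_2\}$ and $\{s_0,t_2\}$ respectively. The first two cases give $n=2$ and
$n=3$. In the third, $I$ also contains $s_1$ or $t_1$, so it lies in one of five
bases of $\R^4$. In these bases $(1,1,1,1)$ equals
\begin{gather*}
\tfrac14(s_0+t_0+t_1+2t_2),\qquad \tfrac16(2s_0+s_1+t_1+3t_2),\\
\tfrac19(3s_0+2s_1+s_2+4t_2),\\
\tfrac12(s_0-t_0+s_1+t_2),\qquad \tfrac13(s_0+2t_1-s_2+2t_2).
\end{gather*}
Only the first three expressions are non-negative.

Conversely, the support of a special relation is linearly independent in
$\R^4$, so it is a circuit in the quotient. Its uncut chains form a four-cycle
or a path through all the $l_a$, and every other remaining point is adjacent to
some $l_a$. So its complement is connected.
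\ethrm

\section{Some cones}

Keep the vertex $V$ and the surface $S$. Let $U$ be the space of real
combinations of the $B_w$, modulo divisors of characters. It has dimension $11$.
By (\ref{hyper}), $h$ and the ten numbers $x(r_a),x(s_a),x(t_a)$ are coordinates
on it, compatibly with restriction from $W$.

Let $\bb\subset U$ be the cone generated by the $B_w$. Its facets correspond to
the positive circuits $I$. The relative interior of such a facet consists of
the classes $\sum_{w\notin I}a_wB_w$ with all $a_w>0$.

\begin{proposition}\label{surface}
A class in $U$ which is non-negative on the curves $B_w$ and on the special
relations lies in $\bb$, and is nef on $S$.
\end{proposition}
\prf Let $\bc$ be the open cone on which these $33$ linear forms are positive.
It contains the class with $h=1$ and all $x(w)=\varepsilon$, for small
$\varepsilon>0$. Averaging (\ref{hyper}) over $a$ shows that this class is
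interior to $\bb$.

Suppose that $\bc\not\subset\bb$. Being open and convex, $\bc$ then contains a
point $A=\sum_{w\notin I}a_wB_w$ in the relative interior of a facet of $\bb$.
Since $A\cdot B_w>0$ for all $w$, each connected component of this divisor has
positive square. By the Hodge index theorem there is only one component. So $I$
supports a special relation, by Lemma~\ref{circuits}. But $A$ vanishes on that
relation, contradicting $A\in\bc$.

Hence the closure of $\bc$ lies in $\bb$. An effective divisor which is
non-negative on its own components is nef.
\ethrm

The next two statements make up Theorem~\ref{thmA}.

\begin{theorem}\label{cone}
The cone $\bn(Z_G)$ is defined by the $125$ inequalities (\ref{strata}) and
(\ref{inner}), and none of them can be omitted. It is contained in $\be$.
\end{theorem}
\prf The inequalities have been shown to be necessary. Suppose that $L$
satisfies them. The forms $\ell$ and $f$ give $x(v)\geq0$, and the forms $g$
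then give $x(v)\leq h$. Thus
\[L=h\sum D_{V_i}+\sum(h-x(v))D_v\in\be,\]
and $L$ is nef by Proposition~\ref{surface} and Lemma~\ref{reduce}.

It remains to find, for each of the forms, a class on which it vanishes while
the other $124$ are positive. Throughout, $\varepsilon>0$ is small.

For $\ell_{i,j}$ or $f_{i,j}$, take $h=1$ and $x=\varepsilon$, except that
$x(S_{i,j})$ is $3\varepsilon$ or $\varepsilon/2$ respectively. For $g_{i,j}$, take
$h=1$, with $x=1/3$ in the three triangles on the corresponding edge and
$x=\varepsilon$ elsewhere. No other edge lies in two of these triangles, and the
forms (\ref{inner}) are at least $n-(n+1)/3>0$.

Now let $c$ be a special relation at $V$, with support $I$, and take $\Gamma$ from
Proposition~\ref{exist}. Since $I$ is a circuit, the $B_w$ with $w\notin I$ span
the hyperplane $\Gamma^\perp\subset U$. This hyperplane contains $H|_S+\mu\Gamma$
for some $\mu>0$, a class of square $5+\mu H\cdot\Gamma>0$. So the intersection
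matrix of these curves has a positive eigenvalue. Their union is connected, so
the Perron--Frobenius theorem gives
\[A=\sum_{w\notin I}a_wB_w\quad\mbox{with $a_w>0$ and $A\cdot B_w>0$ for all
$w\notin I$.}\]
Each point of $I$ is adjacent to some $l_a$, so $A\cdot B_w>0$ for $w\in I$ too.
The class $A$ vanishes on $c$ and is positive on the other special relations at
$V$, whose supports are not contained in $I$.

Extend the coordinates of $A$ to a class $L\in W$ as follows. Put
$x(T_{i,j})=x(S_{i,j})$, where $V=V_i$, and put $x=\varepsilon$ in the four
triangles not containing $V$. All forms $\ell$ and $f$ are positive on $L$, as are
the forms $g$ of the edges through $V$. It follows that $0<x(v)<h$ for all $v$.
Any other edge lies in just one triangle through $V$, so its form $g$ is
positive too.

Finally consider a special relation $c'$ at a vertex $V'\neq V$. By continuity it
suffices to prove positivity for $\varepsilon=0$. Use the local notation at $V'$,
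rotated so that $l_0=V$. Then $x$ vanishes off the three chains from $l_0$. Let
$\xi_b$ be its value at the neighbour of $l_0$ on the chain to $l_b$. The
inequalities $\ell,f\geq0$ give $x(w)\leq w_b\xi_b$ along that chain. Therefore
\[\sum c'_w\,x(w)\leq n(\xi_1+\xi_2+\xi_3)<nh,\]
where the last step is the positivity of $g$ for the edge $VV'$.
\ethrm

\begin{proposition}
The cone $\bn(Z_G)$ is not a union of GKZ cones.
\end{proposition}
\prf Define $L_0$ by
\[h=9,\qquad x(S_{1,1})=x(S_{4,1})=6,\qquad x(T_{1,1})=x(T_{4,1})=2,\]
with all other coordinates zero. The two triangles involved have no common
edge, so (\ref{strata}) holds. For $n\geq2$, (\ref{inner}) holds because
$6(n+1)\leq9n$; for $n=1$ at most one $x$-term is non-zero. So $L_0$ is nef, and
it lies on the facet $\ell_{0,1}=0$.

The relation $S_{1,1}+S_{4,1}=T_{0,1}$, which is of the kind used in~\cite{sz},
has degree $-3$ on $L_0$. It therefore has negative degree on a general point
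$L$ of the facet near $L_0$. If $\bn(Z_G)$ were a union of GKZ cones, $L$ would
not be interior to a maximal one. It would then lie in a cone of dimension at
most $20$ spanned by some of the $D_v$. As $L$ is general, these $D_v$ would all
satisfy $\ell_{0,1}=0$, which excludes $v=T_{0,1}$. But every other $D_v$ is
non-negative on the relation, a contradiction.
\ethrm

\begin{remark}\rm The class $A$ in the proof of Theorem~\ref{cone} is nef and big
on $S$. A curve orthogonal to it has negative square and class proportional to
$c$, hence negative canonical degree. So the components of $\Gamma$ are disjoint
$(-1)$-curves of class $c$. The values of $\Gamma^2$ and $K_S\cdot\Gamma$ show that
there are five of them if $n\neq5$, and one if $n=5$. Thus ten facets of
$\bn(Z_G)$ contract a plane, ten contract a surface ${\mathbb F}_3$ to a curve,
and $105$ give small contractions.
\end{remark}

\section{Some walls}
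\label{walls}

In this section $d\geq4$ is arbitrary and $Z\in|H|$ is general. A toric flip is
{\it trivial} if its exceptional locus misses $Z$. A fan $\Sigma'$ is {\it good}
if a sequence of trivial flips leads to it from $\Sigma$. Such flips are
$H$-trivial, so a good fan again refines the fan over the faces of $\Delta^*$.
The cone $\bn_0\subset\bn(Z)$ is the union of the nef cones $\cpl(\Sigma')$ of the
good fans.

A facet of $\cpl(\Sigma')$ corresponds to an extremal ray $R$, with a contraction
$\phi$ and a relation
\[\sum_{p\in J_+}\alpha_p\,p=\sum_{q\in J_-}\gamma_q\,q,\qquad
\alpha_p,\gamma_q>0.\]
Call the facet a {\it thin wall} if the relation has the form $p+ap'=q$ with $a$
a positive integer, and moreover either one of $\Delta_{\{p,q\}}$,
$\Delta_{\{p',q\}}$ is a point, or the two are parallel segments.

For $d=4$, the last condition says that $q$ is not a vertex of $\Delta^*$, or that
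one of the segments $[p,q]$, $[p',q]$ lies in no two-dimensional face. The wall
used in~\cite{sz} is of the first kind.

I use Reid's description of $\phi$ \cite{reid}. The set $J_+$ spans no cone, but
every maximal cone containing $J_-$ contains all but one element of $J_+$. The
exceptional locus $E$ is the orbit closure of the cone on $J_-$. It maps onto a
simplicial toric variety $Y$, with irreducible fibres of dimension $|J_+|-1$.

\begin{lemma}\label{wall}
If the facet does not give a trivial flip, then $\phi|_Z$ is finite if and only
if the facet is a thin wall.
\end{lemma}
\prf If $H\cdot R=0$, then $Z$ contains every fibre that it meets. As $Z$ meets
all the $D_v$ and the facet does not give a trivial flip, $Z$ meets $E$. So
$\phi|_Z$ is not finite. If $H\cdot R>0$ and $|J_+|\geq3$, then $Z$ contains a
curve in every fibre of $E\to Y$. In neither case is the facet thin.

Assume then that $H\cdot R>0$ and $J_+=\{p,p'\}$. The divisors $D_p$ and $D_{p'}$
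cut out disjoint sections of $E\to Y$. Intersecting these with $Z$ gives
divisors $A,A'$ on $Y$. They are general members of the free linear systems with
polytopes $P=\Delta_{J_-\cup\{p\}}$ and $P'=\Delta_{J_-\cup\{p'\}}$. The description
of the maximal cones shows that $\Delta_{J_-}$ is the convex hull of $P\cup P'$.
Also $P\cap P'=\emptyset$, since a common point, evaluated on the relation, would
give $H\cdot R=0$.

{\it Suppose that $J_-=\emptyset$}, so that $p'=-p$ and the facet is not thin.
Both $P$ and $P'$ have positive dimension, and $\dim(P+P')=d-1\geq3$. Hence the
mixed volume $A\cdot A'\cdot(A+A')^{d-3}$ is positive. So $A\cap A'$ contains a
curve $C$ with $(A+A')\cdot C>0$.

Let $F$ be the normalization of the surface over $C$. It has disjoint sections
$\sigma,\sigma'$, both mapping into $Z$. Since $D_p-D_{p'}$ is numerically pulled
back from $Y$, $(\sigma-\sigma')^2=0$. The degree of $H$ on the fibres of $F$ is at
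most $2$. If $\phi|_Z$ were finite, $Z$ would therefore pull back to exactly
$\sigma+\sigma'$, and
\[(A+A')\cdot C=H\cdot(\sigma+\sigma')=(\sigma+\sigma')^2=(\sigma-\sigma')^2=0.\]
So $\phi|_Z$ is not finite.

{\it Suppose that $J_-\neq\emptyset$}, and scale the relation so that
$\sum\gamma_q=1$. The following computation is a version of one by
Nill~\cite{nill}. Take vertices $m\in P$ and $m'\in P'$. The integers
$b=\langle m,p'\rangle$ and $b'=\langle m',p\rangle$ are non-negative, and
evaluating the relation gives
\[\alpha_p=1+b\,\alpha_{p'},\qquad \alpha_{p'}=1+b'\alpha_p.\]
So $b$ and $b'$ are not both positive; say $b=0$. Then $\alpha_p=1$, and
$a=\alpha_{p'}$ is an integer. The lattice point $q=p+ap'$ has
$\Delta_q=\Delta_{J_-}$, so it belongs to $\Xi$. It lies in the relative interior
of the cone on $J_-$, whence $J_-=\{q\}$.

The function $p'$ equals $0$ on $P$ and $-1$ on $P'$. So $H$ has degree one on the
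general fibre of $E\to Y$, and hence on every reduced fibre. A fibre therefore
lies in $Z$ exactly when its points on the two sections do. Thus $\phi|_Z$ is
finite if and only if $A\cap A'=\emptyset$. The equations of $A$ and $A'$ involve
disjoint sets of general coefficients, so this is equivalent to
$A\cdot A'\equiv0$. By the criterion for a mixed volume to vanish, that holds
precisely when one of $P,P'$ is a point or they are parallel segments.
\ethrm

This leads to Theorem~\ref{thmB}.

\begin{theorem}
The equality $\bn(Z)=\bn_0$ holds if and only if no good fan has a thin wall.
\end{theorem}
\prf A class in the relative interior of a thin wall is ample on $Z$, by
Lemma~\ref{wall}. So are nearby classes of negative degree on its relation
$p+ap'=q$. These are not in $\bn_0$, because the support function of a class in
any $\cpl(\Sigma')$ is convex, and hence has non-negative degree on the relation.

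Conversely, suppose that $\bn_0\neq\bn(Z)$. As $\bn_0$ is closed, some class
outside it is ample on $Z$. A general segment from the ample cone of $\X$ to such
a class leaves $\bn_0$ through the relative interior of a facet of some
$\cpl(\Sigma')$, with $\Sigma'$ good. That facet does not give a trivial flip, and
the exit point is ample on $Z$. By Lemma~\ref{wall}, the facet is thin.
\ethrm

\section{Some inequalities}
\label{general}

Return to $d=4$, with any Batyrev hypersurface $Z$. Let $v$ be a vertex of
$\Delta^*$. For a lattice polytope $P\subset v^\perp$, put
\[A_P=-\sum_{w\in\Xi}\Big(\min_{m\in P}\langle m,w\rangle\Big)D_w.\]
The vertices of $P$ give sections of $A_P|_{Z_v}$ with no common component, so
this restriction is nef. Call an integral combination $\Gamma$ of the $D_w$
{\it admissible at $v$} if
\[\Gamma\cdot(\Gamma-D_v)\cdot D_v\cdot H\geq0\qquad\mbox{and}\qquad
A_P\cdot(\Gamma-D_v)\cdot D_v\cdot H>0\ \mbox{ for some } P.\]
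Define $\bn_1$ to be the set of $L\in\be$ such that
\begin{itemize}
\item $L\cdot D_v\cdot D_w\cdot H\geq0$ for all $v\neq w$ in $\Xi$;
\item $L\cdot\Gamma\cdot D_v\cdot H\geq0$ for all vertices $v$ and all $\Gamma$
admissible at $v$.
\end{itemize}

\begin{lemma}\label{negative}
If $S=Z_v$ contains a curve $C$, not a stratum, with $K_S\cdot C<0$, then
$K_S\cdot A_P<0$ for some $P$.
\end{lemma}
\prf The relation of $C$ expresses $v$ as a positive combination of neighbours.
By Carath\'eodory's theorem $v=\sum_{i=1}^k\delta_iw_i$, with $\delta_i>0$ and the
$w_i$ linearly independent neighbours of $v$. Each $w_i$ is primitive in
$N/\Z v$ and has minimum $-1$ on $\Delta_v$. Write $S^\circ$ for the complement of
the strata in $S$.

If $k\leq3$, choose a primitive $u\in M$ orthogonal to all $w_i$. The Newton
polygon of a general fibre of the character $\chi^u$ on $S^\circ$ is the
projection of $\Delta_v$ along $u$. An interior lattice point would lift to some
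$m\in M$ with $\langle m,v\rangle=-1$ and all $\langle m,w_i\rangle\geq0$, which is
impossible. So the fibres are rational curves, and $P=[0,u]$ will do.

If $k=4$, let $Y$ be the complete toric threefold whose rays are the images of
the $w_i$ in $N/\Z v$, and let $S'\subset Y$ be the closure of $S^\circ$. For a
vertex $m$ of $\Delta_v$, the class $K_Y+S'$ is represented by the invariant
divisor with coefficients $\langle m,w_i\rangle$. It is anti-ample, because $Y$
has Picard number one and $\sum\delta_i\langle m,w_i\rangle=-1$. Let $P$ be the
polytope of a very ample divisor on $Y$, and let $\widetilde A$ be the pull-back
of that divisor to a common resolution $\widetilde S$ of $S$ and $S'$. By
subadjunction, $K_{\widetilde S}\cdot\widetilde A<0$. The push-forward of
$\widetilde A$ to the smooth surface $S$ is $A_P|_S$, so
$K_S\cdot A_P\leq K_{\widetilde S}\cdot\widetilde A<0$.
\ethrm

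Here, finally, is Theorem~\ref{thmC}.

\begin{theorem}
The cone $\bn(Z)\cap\be$ is rational polyhedral and equals $\bn_1$.
\end{theorem}
\prf Lemma~\ref{rr} gives $\bn(Z)\cap\be\subset\bn_1$.

Let $L=\sum a_wD_w$, with all $a_w\geq0$, be non-negative on the strata but not
nef on $Z$. By Lemma~\ref{reduce}, $L$ is negative on an extremal ray $R$ of the
closed cone of curves of $S=Z_v$, for some vertex $v$. This ray contains no
stratum, so it lies in the closed cone generated by the other curves. Hence
$D_w\cdot R\geq0$ for $w\neq v$, and therefore $K_S\cdot R<0$. By the cone theorem
for surfaces, $R$ is spanned by a smooth rational curve $C$, with relation
\[\sum_{w\neq v}c_ww=rv,\qquad c_w\in\Z_{\geq0},\quad r\in\{1,2,3\}.\]

Thus $\bn(Z)\cap\be$ is cut out of $\be$ by the strata and by the inequalities
$\sum c_wa_w\geq ra_v$ of such curves. For fixed $v$ and $r$, only the vectors $c$
which are minimal in the coordinatewise order matter. By Dickson's lemma these
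are finite in number. This proves polyhedrality.

It remains to show that the class $L$ above is not in $\bn_1$. The normal bundle
of $C$ in $S$ has degree at least $-1$, so $C$ deforms with $Z$. Hence I may assume
that the coefficients of $Z$ are algebraically independent over $\Q$, generating
a field ${\mathbb K}$, and that $C$ is defined over $\overline{\mathbb K}$. Let
$\Gamma'$ be the sum of the distinct Galois conjugates of $C$. Then
$L\cdot\Gamma'<0$. Since $C^2-K_S\cdot C=2r-2\geq0$, also
$\Gamma'\cdot(\Gamma'-K_S)\geq0$.

The universal hypersurface in a torus, with a given set of monomials, is the
product of the torus and an affine space: solve for one coefficient. So over
${\mathbb K}$ the surface $S^\circ$ has trivial class group, and each non-empty
$S\cap D_w$ with $w\neq v$ is irreducible. Consequently $\Gamma'\sim\Gamma|_S$ for an
integral combination $\Gamma$ of the $D_w$. With $P$ as in Lemma~\ref{negative},
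$A_P\cdot(\Gamma'-K_S)>0$. So $\Gamma$ is admissible at $v$, and $L\notin\bn_1$.
\ethrm

\begin{remark}\rm A simpler candidate for $\bn(Z)$ is the larger lower bound
${\mathcal L}$ of Gibney and Maclagan~\cite{gm}. To define it, keep only the torus
orbits which meet $Z$, and take the classes which are effective on every orbit
closure. Proposition~\ref{surface} and Theorem~\ref{cone} show that
$\bn(Z_G)={\mathcal L}$. In general, however, ${\mathcal L}$ is smaller than $\bn_1$.

Let $\Delta^*$ be the bipyramid over the cube $[-1,1]^3$. Take $\X=Y\times\P^1$,
where $Y$ is given by the barycentric subdivision of the boundary of the cube.
Then $Z$ has equation
\[\textstyle\sum_{k=1}^3\big(a_k(z)y_k+b_k(z)y_k^{-1}\big)+c(z)=0,\]
with general quadratic coefficients, at most one of which vanishes at any
$z\in\P^1$. Let $L$ have coefficients $2$, $6$ and $7$ at the face centres, edge
midpoints and vertices of the cube.

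Consider the curves in a fibre of $Z\to\P^1$. Those meeting the torus of $Y$ have
positive degree. On the divisor of a face centre $L$ is ample, the invariant
curves having degrees $2$ and $3$. On the divisor of an edge midpoint, the fibre
cuts out a ruling of degree $2$. On the divisor of a vertex, it cuts out the
pull-back of a line in $\P^2$, which is either irreducible of degree $4$ or has
two components of degrees $3$ and $1$. By Nakai's criterion $L$ is ample on all
fibres. So adding a large multiple of the fibre class gives an element of
$\bn_1$.

This element has degree $6-7<0$ on the relation
\[(1,0,0)+(0,1,0)+(0,0,1)=(1,1,1),\]
whose left-hand terms are joined to $(1,1,1)$ within two-dimensional faces. It is
therefore not effective on the orbit closure of $(1,1,1)$, and does not lie
in~${\mathcal L}$.
\end{remark}

\section*{Appendix: Arithmetic of the special relations}

In each row, the vectors $c_ww\in\R^4$ add up to $(n,n,n,n)$. The omitted $i$-th
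coordinates of $r_a,s_a,t_a$ are $3,1,2$, and they add up to $n+5$. The last column
lists the contributions of the cut chains to $Q(c)$.
\[
\begin{array}{c|l|l}
n & \sum c_ww & Q(c)\\ \hline
1 & (1,0,1,0)+(0,1,0,1) & 1+1=2\\
2 & (1,0,1,0)+(1,2,0,0)+(0,0,1,2) & 1+2+2=5\\
3 & (0,2,0,2)+(3,1,0,0)+(0,0,3,1) & 4+3+3=10\\
4 & (3,1,0,0)+(1,2,0,0)+(0,1,2,0)+(0,0,2,4) & 7+2+8=17\\
5 & (3,1,0,0)+(2,4,0,0)+(0,0,3,1)+(0,0,2,4) & 15+15=30\\
6 & (6,2,0,0)+(0,3,1,0)+(0,1,2,0)+(0,0,3,6) & 12+7+18=37\\
9 & (9,3,0,0)+(0,6,2,0)+(0,0,3,1)+(0,0,4,8) & 27+12+43=82
\end{array}
\]

\end{document}
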